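\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,cite,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\Halt}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\QED}{\hfill$\square$\bigbreak}

\begin{document}

\title{Generic stability of robust heteroclinic cycles is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For many classes of robust heteroclinic cycles, asymptotic stability is decided generically by inequalities between the eigenvalues at the equilibria.
We show that no general criterion exists, even when the symmetry group is finite and all unstable manifolds are one-dimensional.
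We first give two equivariant vector fields in~$\R^8$ that agree on a cycle and near all its equilibria, although the cycle is robustly stable for one and robustly unstable for the other.
We then show that any recursively enumerable set can be realised as the pattern of stable sectors in a two-parameter unfolding of a cycle, and that the pattern survives all small equivariant perturbations.
Consequently, for one fixed two-parameter family of polynomial vector fields, no algorithm decides stability on a dense set of parameters.
The cycles are in pluridimensions, and the mechanism relies on non-abelian isotropy.
\end{abstract}

\section{Introduction}\label{sec:intro}

Symmetry forces subspaces to be flow-invariant, and a cycle of saddle-sink connections inside such subspaces survives symmetric perturbations~\cite{GH}.
The basic problem about these robust heteroclinic cycles is to decide when they attract.
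Krupa and Melbourne~\cite{KM1} gave a sufficient condition in terms of the eigenvalues at the equilibria, together with algebraic hypotheses under which it is generically necessary.
When those hypotheses fail, the transition matrices of Field and Swift~\cite{FS} and the characteristic matrices of Hofbauer~\cite{Hof} often give a sharp answer.
Stability conditions are now available for simple cycles in~$\R^4$~\cite{KM2}, for cycles of type~Z~\cite{Pod} and for quasi-simple cycles~\cite{GC}.
Castro and Rucklidge~\cite{CR} extended the method to cycles in \emph{pluridimensions}, where the subspaces containing the connections have different dimensions, and proposed this as the beginning of a general theory.

These results suggest what a general theorem should say: once the symmetry is given, a finite calculation with the eigenvalues settles stability outside a nowhere dense set of borderline cases.
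For networks one expects trouble, since trajectories can follow many different routes~\cite{PCL}.
For a cycle with one-dimensional unstable manifolds there is, up to symmetry, only one way to leave each equilibrium, and the expectation looks safe.

In this article we show that it is false.
Theorem~\ref{th:twist} shows that the symmetry, the cycle itself and the germs of the vector field at the equilibria do not determine stability on a dense set of systems.
Our main results, Theorems~\ref{th:main} and~\ref{th:poly}, show that knowing the whole vector field does not help.
We construct one finite group, one cycle and a sequence of \emph{open} sets $\mathcal U_k$ of equivariant vector fields.
The cycle is asymptotically stable throughout~$\mathcal U_k$ if the $k$th Turing machine halts, and is unstable throughout~$\mathcal U_k$ otherwise.
Since both answers occupy open sets, no genericity or non-resonance assumption removes the obstruction.

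The mechanism is the following.
The two branches of an unstable manifold are exchanged by a symmetry, and if the isotropy subgroup is not abelian, this symmetry can also exchange two small coordinates.
The choice of branch then acts as a controlled swap, like the logic gate of Fredkin and Toffoli~\cite{FT}.
The same symmetries force eigenvalues to be equal, which allows exact arithmetic with passage times in every perturbed system.

Simulation of machines by dynamical systems is a well-established idea~\cite{Moore,KCG}.
Stability is known to be undecidable for saturated linear systems~\cite{BBKT} and, by recent work of Korda~\cite{Korda} and of Shevchenko, Liu and Liu~\cite{SLL}, for equilibria of polynomial vector fields.
Those theorems concern individual systems, and local stability of an equilibrium is of course decided by its eigenvalues in the generic case.
Gra\c ca and Zhong~\cite{GZ} showed that non-computability of a basin of attraction can persist under perturbation.
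We do not use these results.
We do borrow the spiral argument of Shilnikov~\cite{Shil}, in the nested-interval form familiar from switching near networks~\cite{ACL}.

Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:cycles} builds cycles with prescribed isotropy and estimates the trajectories near them.
Section~\ref{sec:twist} contains the example in~$\R^8$, and Section~\ref{sec:main} proves undecidability.
Section~\ref{sec:discussion} describes the scope of the results.

\section{Preliminaries}\label{sec:prelim}

Let a finite group $\Gamma$ act orthogonally on a Euclidean space~$V$, and let $\dot\bx=f(\bx)$ be smooth and $\Gamma$-equivariant.
Let $\xi_1,\dots,\xi_m$ be hyperbolic equilibria with isotropy subgroups~$\Delta_j$, and let $\xi_{m+1}=\gamma\xi_1$ for some $\gamma\in\Gamma$.
We assume that, for each~$j$,
\begin{itemize}
\item[(A1)] $\dim W^u(\xi_j)=1$, and an element of $\Delta_j$ exchanges the two branches;
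\item[(A2)] one branch $C_j$, with isotropy subgroup $\Sigma_j$, tends to $\xi_{j+1}$, and $\xi_{j+1}$ is a sink in $P_j=\mathrm{Fix}(\Sigma_j)$.
\end{itemize}

\begin{definition}
Under (A1) and (A2), the compact set $X=\bigcup_j\Gamma\, W^u(\xi_j)$ is a \emph{robust cycle}.
It is \emph{in pluridimensions} if the $P_j$ do not all have the same dimension.
It is \emph{asymptotically stable} if it is Lyapunov stable and attracts a neighbourhood, and \emph{unstable} if it is not Lyapunov stable.
\end{definition}

All vector fields below are smooth and equivariant.
We write $\|\cdot\|$ for the $C^2$ norm on a fixed large ball about the origin, containing $X$ in its interior.
If $\|g-f\|$ is small then $g$ has a nearby cycle $X(g)$ with the same isotropy subgroups.

A \emph{counter machine} has finitely many states and finitely many counters with values in $\{0,1,2,\dots\}$.
Each state, apart from a halting state, carries one instruction.
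This is either ``increase a given counter by one and go to~$q'$'', or ``if a given counter is zero go to~$q'$, otherwise decrease it by one and go to~$q''$''.
We use the following classical fact~\cite{Minsky}.
For every recursively enumerable set $\Halt\subset\{0,1,2,\dots\}$ there is a counter machine which, started with $k$ in the first counter and zero in the others, halts if and only if $k\in\Halt$.

\section{Robust cycles with prescribed isotropy}\label{sec:cycles}

\subsection{Schedules and vector fields}

We start with a space $Z$ whose coordinates are of three kinds: real \emph{registers}, real \emph{flags}, and possibly one \emph{rotor} $\zeta=\zeta_1+\mathrm i\zeta_2\in\C$.
Each flag $w_s$ belongs to a \emph{switch}~$s$.
This is a linear involution of~$Z$ that permutes the registers, changes the sign of~$w_s$, and fixes the other flags and the rotor.
We also fix a permutation $\gamma$ of the registers.

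Let $\Pi$ be the finite group generated by $\gamma$ and the switches.
Let $N$ be generated by the sign changes of the individual registers and by $\zeta\mapsto-\zeta$.
Set
\[
\Gamma=N\rtimes\Pi,\qquad V=Z\oplus\C[\Pi],
\]
where $N$ acts trivially on $\C[\Pi]$ and $\Pi$ acts on it by left translation.
Thus $\Gamma$ consists of signed permutation matrices.
The coordinate $\mu\in\C[\Pi]$ serves to give points the isotropy we want.

A \emph{schedule} is a cyclic list of steps $(S_j,O_j,u_j)$, $j=1,\dots,m$.
Here $S_j$ is a set of switches, called \emph{closed}; $O_j$ is a set of registers; and $u_j$, the expanding coordinate, is a register, a flag or~$\zeta_1$.
Let $S_j'$ be $S_j$ without the switch whose flag is~$u_j$, if there is one.
Let $O_j'$ be $O_j$ together with $u_j$ if this is a register, and together with the rotor if $u_j=\zeta_1$.
We require:
\begin{itemize}
\item[(S1)] the switches in $S_j$ commute and move no member of $O_j'$;
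\item[(S2)] $S_j\cap S_{j+1}=S_j'$ and $O_{j+1}\subset O_j'$;
\item[(S3)] $u_{j+1}$ is not a coordinate of a member of $O_j'$, and if it is a flag then its switch is in~$S_j'$;
\item[(S4)] $\gamma$ commutes with the switches in $S_m'$ and fixes the members of $O_m'$.
\end{itemize}
Write $\Pi_j=\langle S_j\rangle$.
Let $\xi_j$ be the point at which the registers in $O_j$ equal~$1$, the other coordinates of $Z$ vanish, and $\mu=j\one_{\Pi_j}$.
These points lie in distinct group orbits.
The group $\Delta_j$ is generated by $S_j$ and the sign changes outside~$O_j$.
Let $\Sigma_j$ be generated by $S_j'$ and the sign changes outside~$O_j'$.
It is the subgroup of index two in $\Delta_j$ that fixes~$u_j$, and it fixes~$\xi_{j+1}$.

Next, choose matrices $A_j$ commuting with $\Delta_j$.
They are diagonal, except that the rotor may be multiplied by a non-real number.
The \emph{rate} $\lambda_j(y)$ of a coordinate $y$ is minus the real part of its eigenvalue.
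We take $\lambda_j(u_j)=-1$, all other rates at least some $\eta\in(0,1)$, and the rate of $\mu$ equal to a constant $\Lambda\ge2\eta$.
We put $A_{m+1}=\gamma A_1\gamma^{-1}$.

Finally, choose \emph{arrival vectors} $b_j$.
Their non-zero components are $\mu=\one_{\Pi_{j+1}}$, positive values for the flags of $S_{j+1}\setminus S_j'$, and positive values for the members of $O_j'\setminus O_{j+1}$.
For $j=m$ we apply $\gamma$ to this vector.

The next lemma is a gluing argument of a standard kind; compare~\cite{AM}.

\begin{lemma}\label{lem:real}
There is a vector field $f$ with a robust cycle through the $\xi_j$, with isotropy subgroups $\Sigma_j$, such that:
\begin{itemize}
\item[(a)] $f(\bx)=A_j(\bx-\xi_j)$ near $\xi_j$;
\item[(b)] $C_j$ starts along the positive $u_j$ direction and ends with $\xi_{j+1}+e^{tA_{j+1}}b_j$, $t\gg0$;
\item[(c)] near $C_j$, in the splitting $P_j\oplus P_j^\perp$, the equations are
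$\dot\bx_\parallel=F(\bx_\parallel)$, $\dot\bx_\perp=B(\bx_\parallel)\bx_\perp$,
where $B$ is a convex combination of the restrictions of $A_j$ and $A_{j+1}$.
\end{itemize}
\end{lemma}

\proof
Consider the convex open subset of $P_j$ where the members of $O_j'$ are positive (for the rotor, $\zeta_1>0$).
A point of this set has isotropy exactly $\Sigma_j$ unless its $\mu$-component lies in one of finitely many proper complex subspaces.
These have real codimension at least two, so the points with isotropy $\Sigma_j$ form a connected open set.
Both end pieces in~(b) lie in this set.
For the final piece, this is because the positive flags exclude the newly closed switches and the positive members of $O_j'$ exclude their sign changes.
We join the two pieces by an arc inside the set.

The points with isotropy conjugate to $\Sigma_j$ project to a manifold in $V/\Gamma$ of dimension $\dim P_j\ge3$.
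By general position, we may assume that the $m$ arcs project to disjoint embedded arcs that avoid the equilibria.
Choose $F$ near each arc, tangent to it, non-zero on it, and equal to the prescribed linear fields near its ends.
Choose $B$ by a cut-off function.
The resulting field is $\Sigma_j$-equivariant and agrees with~(a) near the ends.
On sufficiently thin tubes it therefore extends consistently by~$\Gamma$, and an invariant cut-off extends it to~$V$.
By~(S3), $u_{j+1}$ vanishes on~$P_j$, so $\xi_{j+1}$ is a sink in~$P_j$.
\QED

On a short stretch in the middle of $C_j$ we may add to the $\bx_\perp$ equation any $\Sigma_j$-equivariant term that vanishes on~$P_j$, and extend it by~$\Gamma$.
This does not change the cycle.
We will do so once in each of Sections~\ref{sec:twist} and~\ref{sec:main}.

\subsection{Trajectories near the cycle}\label{sec:near}

Let $U_j$ be the box about $\xi_j$ in which $|u_j|\le h$ and the stable component of $\bx-\xi_j$ has norm at most~$h$.
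We fix $h$ small, so that in particular $f$ is linear on~$U_j$.
Let $\|g-f\|<\varepsilon$.
Constants written $C$ or $\Order(\cdot)$ may depend on $f$ and~$h$, but not on $\varepsilon$, $g$ or the trajectory.
We take $\varepsilon$ small in terms of these constants, and then $T_*$ large.

Trajectories of $g$ leave $U_j$ transversally through a face $u_j=\pm h$.
The time $T$ spent in the box is the \emph{passage time}; it is infinite on the local stable manifold.
In $U_j$, the field $g$ differs from a linear saddle by at most $\varepsilon$ in~$C^1$.
The usual estimates at a saddle give
\begin{equation}\label{eq:integral}
\int_0^T|\bx(t)-\xi_j(g)|\,dt\le C,
\end{equation}
and show that the exit point is within $Ce^{-(\eta-C\varepsilon)T}$ of the unstable manifold.
If $T\ge T_*$, the trajectory follows a connection to the next box in bounded time, and its next passage time satisfies
\begin{equation}\label{eq:next}
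T_{\rm next}\ge\tfrac12\eta T.
\end{equation}
All estimates below concern pieces of trajectory whose passage times are at least~$T_*$.
By~\eqref{eq:next}, one sufficiently long passage ensures this for any fixed number of later steps.

A trajectory stays close to $X(g)$ exactly when its passage times stay large.
So $X(g)$ is asymptotically stable if, after a sufficiently long passage, the passage times tend to infinity (or one is infinite), and their infimum tends to infinity with the first one.
It is unstable if arbitrarily long passages can be followed, at some later time, by a passage shorter than a fixed constant.

We use the symmetry to keep the trajectory near $C_1,\dots,C_m$.
If it leaves through $u_j=-h$, we apply the sign change or the switch that reverses~$u_j$.
In the latter case we say that the switch is \emph{thrown}; this permutes the values of the registers.
On arrival near $\xi_{m+1}$ we apply~$\gamma^{-1}$.

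The \emph{depth} of a variable $y$ is $v(y)=-\log|y|$.
For a register $x\notin O_j$, the $x$ direction is an eigendirection at $\xi_j(g)$, and we denote its eigenvalue by $-\lambda_j^g(x)=-\lambda_j(x)+\Order(\varepsilon)$.
Registers exchanged by a switch in $S_j$ have exactly the same value of~$\lambda_j^g$.
For a switch $s$, let $\mu_s=(\mu-s\mu)/2$, and let $R_s$ be the sum of the squares of the registers that it moves.
We regard $s$ as closed along $C_j$ if $s\in S_j'$.
We call $s$ \emph{plain} if its flag has rate~$\eta$ wherever it is not expanding.

\begin{lemma}\label{lem:est}
\begin{itemize}
\item[(a)] In a time $T$ spent in $U_j$, the depth of a register $x\notin O_j$ changes by $\lambda_j^g(x)T+\Order(1)$.
Between $U_j$ and the next box it changes by $\Order(1)$, and the members of $O_j'$ have depth $\Order(1)$ there.
\item[(b)] Suppose that the registers $x,y\notin O_j'$ have equal rates at $\xi_j$ and equal rates at~$\xi_{j+1}$.
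Then $\log|x/y|$ changes by $(\lambda_j^g(y)-\lambda_j^g(x))T+\Order(\varepsilon)$ in~$U_j$, and by $\Order(\varepsilon)$ on the way to the next box.
\item[(c)] The $w_s$ and $\mu_s$ components of $g-f$ are bounded by $C\varepsilon(|w_s|+|\mu_s|+R_s)$.
\item[(d)] Fix $\theta>0$ and let $\varepsilon$ be small in terms of~$\theta$.
While $s$ is closed and $w_s$ has rate at most~$\eta$, each of the two cones $|\mu_s|+R_s\le\pm\theta w_s$ is forward invariant.
Inside them, $\dot v(w_s)$ is within $\Order(\varepsilon)$ of the rate of~$w_s$.
\item[(e)] When a plain switch $s$ becomes closed, $v(w_s)=\Order(1)$.
The inequality $|\mu_s|+R_s\le w_s$ then holds for as long as $s$ is closed.
In particular, $s$ is not thrown.
\end{itemize}
\end{lemma}

\proof
The sign change of $x$ gives $\dot x=x\phi_x(\bx)$, where $\phi_x$ differs from the corresponding function for $f$ by $\Order(\varepsilon)$ in~$C^1$.
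Integrating and using~\eqref{eq:integral} gives~(a).
In~(b), $\phi_x-\phi_y$ vanishes for $f$ in the box and near the connection, by Lemma~\ref{lem:real}.
For $g$ it therefore has $C^1$ norm $\Order(\varepsilon)$, and~\eqref{eq:integral} applies again.

The components in~(c) are odd under~$s$, so they vanish where $w_s$, $\mu_s$ and $R_s$ all vanish.
They are even in every register.
Taylor's theorem gives~(c).

For~(d), put $Q=|\mu_s|+R_s$.
By~(c),
\[
\dot Q\le-2\eta Q+C\varepsilon(|w_s|+Q),\qquad
\tfrac{d}{dt}|w_s|\ge-\eta|w_s|-C\varepsilon(|w_s|+Q).
\]
So $Q/|w_s|$ decreases whenever it equals~$\theta$.
The estimate of $\dot v(w_s)$ also follows from~(c).

For~(e), on the final piece of the connection we have $\mu_s=0$ and $R_s=\Order(e^{-2\eta t})$, while $w_s$ is a positive multiple of $e^{-\eta t}$.
For small~$h$, the connection enters the box strictly inside the positive cone with $\theta=1$, and so do nearby trajectories of~$g$.
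Now apply~(d).
The cone is preserved by sign changes, and by the other symmetries applied while $s$ is closed, by (S1) and~(S4).
\QED

\section{Eigenvalues do not determine stability}\label{sec:twist}

Here $D_4$ denotes the symmetry group of the square.

\begin{theorem}\label{th:twist}
There are two $D_4\times\mathbb Z_2$-equivariant vector fields $f_+$ and $f_-$ on~$\R^8$ with the same robust cycle~$X$.
They coincide on $X$ and near all its equilibria, where all eigenvalues are real.
The cycle $X(g)$ is asymptotically stable for every $g$ near~$f_+$, and unstable for every $g$ near~$f_-$.
\end{theorem}

\proof
Take registers $x,y,z$, one switch $s$ exchanging $x$ and~$y$, with flag~$w$, and no rotor.
Let $\gamma$ be the identity.
Then $\Gamma=D_4\times\mathbb Z_2$ and $\dim V=8$.
The schedule has four steps, with every $O_j$ empty and
\[
(u_1,u_2,u_3,u_4)=(z,w,x,y),\qquad S_1=S_2=\{s\},\qquad S_3=S_4=\emptyset.
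\]
The spaces $P_j$ have dimensions $3,5,6,6$.
Let $\Lambda=1$, $\lambda_3(y)=4$ and $\lambda_4(x)=\frac12$, and let all other stable rates be $\eta=\frac1{10}$.
Lemma~\ref{lem:real} provides~$f_+$.

To obtain $f_-$, multiply $B$ by a cut-off function with values in $[0,1]$ that vanishes on a short stretch of~$C_1$.
On this stretch add a rotation, through a total angle~$\pi$, of the plane spanned by $w$ and one real component of~$\mu_s$.
These two coordinates transform in the same way under~$\Sigma_1$, so the rotation is equivariant.

Let $T_1,\dots,T_4$ and $T_1',\dots,T_4'$ be the passage times in two successive circuits.
We write $\simeq$ for equality up to $\Order(1)$ and up to errors $\Order(\varepsilon)$ in the coefficients.

Near $f_+$ the switch is not thrown.
Lemma~\ref{lem:est}(a) gives
\[
T_3'\simeq\tfrac12T_4+\eta(T_1'+T_2'),\qquad T_4'\simeq4T_3'+\eta(T_1'+T_2').
\]
Hence $T_4'\ge\frac32T_4$.
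Together with~\eqref{eq:next}, this proves asymptotic stability.

Near $f_-$ the trajectory leaves $U_1$ with $|\mu_s|+R_s\le w$.
Transport along $C_1$ for $f_-$ takes this cone into $|\mu_s|+R_s\le-w$.
By Lemma~\ref{lem:est}(c) and Gronwall's inequality, the trajectory of $g$ enters $U_2$ with $|\mu_s|+R_s\le-2w$.
So the switch is always thrown, and the depths of $x$ and $y$ are exchanged on leaving~$U_2$.
Now
\[
T_1'\simeq\eta(T_2+T_3+T_4),\quad T_2'\simeq\eta T_1',\quad T_3'\simeq\eta(T_1'+T_2'),\quad
T_4'\simeq\tfrac12T_4+\eta(T_1'+T_2')+4T_3'.
\]
Without the errors, these four times are at most $0.1$, $0.01$, $0.011$ and $0.555$ times $\sum T_j$.
Thus $\sum T_j'\le0.7\sum T_j$.
Every nearby trajectory outside the stable manifolds, which have measure zero, eventually has a passage time below~$T_*$.
\QED

\section{Undecidability of stability}\label{sec:main}

In Theorem~\ref{th:twist} the missing information is a single sign, which could be found by integrating along a connection.
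In general no calculation suffices.

\begin{theorem}\label{th:main}
Let $\Halt\subset\{0,1,2,\dots\}$ be recursively enumerable.
There are a finite group $\Gamma$ of signed permutation matrices, a vector field $f$ with a robust cycle satisfying (A1) and~(A2), a number $\varepsilon>0$, and two differences $\kappa(g)$, $\kappa'(g)$ of real eigenvalues at one equilibrium of~$X(g)$, with the following property.
For every $k\ge0$ the open set
\[
\mathcal U_k=\bigl\{g:\ \|g-f\|<\varepsilon,\quad 2^{-k-1}\kappa(g)<\kappa'(g)<2^{-k}\kappa(g)\bigr\}
\]
is non-empty.
If $k\in\Halt$, then $X(g)$ is asymptotically stable for every $g\in\mathcal U_k$.
If $k\notin\Halt$, then $X(g)$ is unstable for every $g\in\mathcal U_k$.
\end{theorem}

The proof occupies Subsections~\ref{sec:code}--\ref{sec:proof}.
The rotor allows one passage time $t_n$ in each circuit to be chosen almost freely.
The rest of the cycle checks linear inequalities between the most recent of these times, and a single failed check makes all later times grow geometrically.
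The inequalities allow $t_n$ to decrease substantially only after a machine has been run, without halting, for about $\log_2t_n$ steps.

\subsection{Inequalities that simulate a machine}\label{sec:code}

Let $\alpha\in(0,1)$ be a parameter.
A \emph{window} is a list of $D$ consecutive terms of a sequence.
A \emph{test} is a linear form $L=\sum_{l=1}^Da_lt_l$ on windows, labelled either \emph{lenient} or \emph{strict}.
Its coefficients belong to $\{0,\pm1,\pm\alpha\}$, and its last non-zero coefficient is~$\pm1$.
A \emph{clause} is a finite list of tests, and a \emph{formula} is a finite list of clauses.

\begin{definition}
Given a formula, a window is \emph{$(a,b)$-admissible} if every clause contains a lenient test with $L\ge-a$ or a strict test with $L\ge b$.
A sequence of length at least $D$ is $(a,b)$-admissible if all its windows are.
\end{definition}

\begin{lemma}\label{lem:code}
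There is a formula $\Phi$, one of whose clauses is the single lenient test
\begin{equation}\label{eq:sum}
t_1+\dots+t_{D-1}-t_D,
\end{equation}
such that the following hold whenever $2^{-k-1}<\alpha<2^{-k}$, $K\ge1$, and $t_*$ is large enough in terms of $\alpha$ and~$K$.
\begin{itemize}
\item[(a)] Let $k\in\Halt$.
If the first $D$ terms of a $(K,1)$-admissible sequence are at least~$t_*$, then all its terms, except possibly the last~$D$, are at least~$t_*/3$.
If the sequence is infinite, it tends to infinity.
\item[(b)] Let $k\notin\Halt$.
There are finite $(1,K)$-admissible sequences with arbitrarily large first term, all terms at least~$t_*$, and last term at most~$4t_*$, in which any $D+1$ consecutive terms differ by a factor of at most~$32$.
\end{itemize}
Moreover, for some $r$, the formula has exactly $2^r$ coefficients $\pm1$ and $2^r$ coefficients~$\pm\alpha$.
\end{lemma}

\proof
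Take a counter machine for $\Halt$ with states $0,\dots,\bar q$, where $\bar q\ge1$ and $0$ is the initial state, and with $\nu$ counters.
A \emph{record} is a real vector $(S,R,E,Q,Z_1,\dots,Z_\nu)$.
Here $S$ is the overall scale, $R$ is a unit, $E$ is a clock, $Q$ codes the state and the $Z_b$ code the counters.
We write $\gtrsim$ for a lenient inequality and $\approx$ for a pair of opposite lenient inequalities.
There are two kinds of transition from a record to the next, primed, record.

An \emph{ordinary transition} corresponds to a branch of an instruction, leading from state $q$ to state $q'$ and acting on counter~$b$.
It requires the strict inequality $S'-S>0$, the conditions
\[
R'\approx R,\quad 2E'\approx E,\quad \bar qQ\approx qR,\quad \bar qQ'\approx q'R,\quad Z_{b'}'\approx Z_{b'}\ \ (b'\ne b),
\]
and, according to the branch,
\[
\begin{array}{ll}
\text{increase:}&2Z_b'\approx Z_b,\\
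\text{zero:}&2Z_b\gtrsim R,\quad Z_b'\approx Z_b,\\
\text{decrease:}&R\gtrsim2Z_b,\quad Z_b'\approx2Z_b.
\end{array}
\]
A \emph{restart} requires
\[
0\gtrsim E,\quad 2S'\approx S,\quad R'\approx S',\quad E'\approx S',\quad Q'\approx0,\quad Z_1'\approx\alpha S',\quad 4Z_b'\approx3S'\ \ (b>1).
\]

We write a record as a \emph{block}: first $4S$, then $N_0$ copies of~$S$, then $N_0$ copies of $S+Y$ for each other entry~$Y$.
A block is \emph{valid} if, leniently, all copies agree with the first copy, its first term is the sum of four copies of~$S$, and the terms $S+Y$ lie between $S$ and~$2S$.
We read the record from the first copies.
For a large fixed~$N_0$, we can use different copies to write all these conditions as tests.
The strict test uses just the first copies of $S$ and~$S'$.

Let $B_0$ be the length of a block and $D=3B_0$.
Consider the condition that, starting at one of the first $B_0$ positions of the window, there are two valid blocks related by a transition.
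This is built from tests using ``and'' and ``or'', so the distributive law turns it into a formula.
Add the clause~\eqref{eq:sum}.
Then add copies of the lenient clauses $t_D+\alpha t_1$ and~$t_D$, which hold for all positive sequences, until both numbers of coefficients equal the same power of two.
This defines~$\Phi$.

(a) In this paragraph $\Order(1)$ may depend on $K$ and~$k$.
Suppose that valid blocks related by a transition start at indices $n$ and~$n+B_0$, and that $S$ is large, so that $S'\ge S/2-\Order(1)$.
At the indices $n+1,\dots,n+B_0-1$, the term is at most $2S+\Order(1)$ and the following term is at least $S-\Order(1)$.
So no valid block starts there.
The window starting at $n+1$, if it exists, therefore forces a transition from the second block to a third.
Thus, as long as $S$ stays large, the sequence consists of records related by transitions, apart from at most $D$ terms at each end.

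Until the first restart, $S$ increases by at least~$1$ at each transition.
Suppose a restart occurs and produces the scale $S_0\ge t_*/2-\Order(1)$.
We claim that, after $i$ further transitions, with $i$ at most the halting time,
\[
R=S_0+\Order(1),\quad E=2^{-i}S_0+\Order(1),\quad Q=(q/\bar q)S_0+\Order(1),\quad Z_b=\theta_b2^{-n_b}S_0+\Order(1).
\]
Here $q$ and $n_b$ are the state and counters of the machine after $i$ steps on input~$k$, $\theta_1=2^k\alpha$, and $\theta_b=\frac34$ for $b>1$.
This holds for $i=0$.
If it holds for $i$ and $t_*$ is large, then $E$ forbids a restart and $Q$ selects the correct instruction.
Since $\frac12<\theta_b<1$, the comparison of $2Z_b$ with $R$ selects the correct branch.
The claim follows by induction.
In the halting state no transition is possible.
So there is at most one restart, and there is none in an infinite sequence.
Every term of a valid block is at least $S-\Order(1)$, which proves~(a).

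(b) Begin with the exact outcome of a restart at a large scale~$S_0$.
Follow the machine, with $S'=S+K$ and with equality in every~$\approx$, until $E\le1$.
This takes $\lceil\log_2S_0\rceil$ steps, which are available because the machine does not halt.
Then restart.
For $S_0\ge t_*$ the new scale lies in $[S_0/2,3S_0/4]$.
Repeat, and stop after the first restart that gives a scale at most~$2t_*$.
Consecutive scales differ by a factor of at most~$2$, and $D+1$ consecutive terms meet at most four blocks, which gives the factor~$32$.
The first term of a block is at most the sum of the preceding block, and is the largest in its own block, so~\eqref{eq:sum} is non-negative.
\QED

\subsection{The cycle associated with the formula}\label{sec:hardware}

Number the tests of $\Phi$, clause by clause and with repetitions, as $L_i=\sum_la_{il}t_l$, $i=1,\dots,I$.
Put $e_i=1$ for a lenient test and $e_i=-1$ for a strict one.
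The construction does not depend on the numerical value of~$\alpha$.

\paragraph{Variables and symmetries.}
We use a rotor, a register~$z$, registers $p_i,q_i$, and \emph{pairs} of registers $(x_{il},y_{il})$, for $1\le i\le I$ and $1\le l\le D$.
The permutation $\gamma^{-1}$ moves the contents of the pair $(i,l)$ to the pair $(i,l+1)$, with $l$ taken modulo~$D$.
The switches act as follows:
\begin{itemize}
\item $\sigma$ exchanges $x_{il}$ and $y_{il}$ in every pair;
\item $\sigma_0$ does so in the pairs with $a_{il}=0$;
\item $\rho_i$ does so in every pair except $(i,D)$;
\item $c_i$ exchanges $x_{iD}$ with $y_{iD}$, and $p_i$ with $q_i$.
\end{itemize}
There are $r$ further switches $\tau_1,\dots,\tau_r$.
Write $(x_{il}^+,x_{il}^-)$ for $(x_{il},y_{il})$ if $a_{il}>0$, and for $(y_{il},x_{il})$ if $a_{il}<0$.
Identify the set of pairs with $a_{il}=\pm1$ with~$\mathbb Z_2^r$, and do the same for the pairs with $a_{il}=\pm\alpha$.
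The switch $\tau_b$ translates both sets by the $b$th basis vector, preserving the superscripts~$\pm$.

\paragraph{Schedule.}
Table~\ref{table} gives the schedule.
Steps $1_i$--$7_i$ are repeated for $i=1,\dots,I$, so $\gamma^{-1}$ is applied between $7_I$ and~F.
Conditions (S1)--(S4) can be read from the table.
We choose the arrival vector at step $7_i$ so that $\log(x_{iD}/y_{iD})=e_i$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|l|}
\hline
Step & Closed switches $S_j$ & $O_j$ & $u_j$\\
\hline
F & $\sigma,\sigma_0$ & $z$ & $w_\sigma$\\
G & $\sigma_0,\tau_1,\dots,\tau_r$ & none & $\zeta_1$\\
G$'$ & $\sigma,\sigma_0,\tau_1,\dots,\tau_r$ & none & $z$\\
H$_0$ & $\sigma,\sigma_0,\tau_1,\dots,\tau_r$ & $z$ & $w_{\sigma_0}$\\
H$_b$, $b=1,\dots,r$ & $\sigma,\tau_b,\dots,\tau_r$ & $z$ & $w_{\tau_b}$\\
\hline
$1_i$ & $\sigma,\rho_i,c_i$ & $z$ & $w_\sigma$\\
$2_i$ & $\rho_i,c_i$ & $z$ & $w_{c_i}$\\
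$3_i$ & $\rho_i$ & $z$ & $p_i$\\
$4_i$ & $\rho_i$ & $z$ & $q_i$\\
$5_i$ & $\rho_i$ & $z$ & $x_{iD}$\\
$6_i$ & $\rho_i$ & $z,x_{iD}$ & $y_{iD}$\\
$7_i$ & $\sigma,\rho_i$ & $z$ & $w_{\rho_i}$\\
\hline
\end{tabular}
\caption{The schedule. The pairs record the passage time at G. Step $2_i$ evaluates the $i$th test, step $3_i$ passes on the result, and steps $4_i$--$7_i$ reset the registers.\label{table}}
\end{table}

\paragraph{Rates.}
Let $m$ be the number of steps, and put
\[
\beta=\frac1{25DI},\qquad\delta=\frac1{1000m},\qquad M=6D\Bigl(\frac3\delta\Bigr)^D,\qquad\ell=\frac1{1000MI^2}.
\]
These numbers depend only on~$\Phi$.
We take $\eta$ sufficiently small in terms of~$\Phi$, in particular so that $4(M+2)\eta\le\ell$.
Then we put $N_\eta=\sum_{j=0}^m(2/\eta)^j$ and $\Lambda=2N_\eta+3$.
Apart from the expanding coordinate, the rates are as follows.
\begin{itemize}
\item All $x_{il}$ and $y_{il}$, and all flags other than the $w_{c_i}$, have rate~$\eta$. The $w_{c_i}$ have rate~$\Lambda$.
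\item The registers $z,p_i,q_i$ have rate~$2\eta$, with two exceptions.
At~G, the rate is $1$ for $z$ and for those $p_i$ with $i$ first in its clause, and is $\ell$ for the other $p_i$ and all~$q_i$.
At~$3_i$, the rate of $p_{i+1}$ is~$1$ if tests $i$ and $i+1$ belong to the same clause.
\item At G$'$ we take $\dot\zeta=(-\delta+\mathrm i)\zeta$.
Elsewhere $\zeta_2$ has rate $\Lambda$ and $\zeta_1$ has rate~$\delta$, except that $\zeta_1$ has rate $M$ at $3_i$ if $i$ is last in its clause.
\end{itemize}
Each $A_j$ commutes with $\Delta_j$, and all switches other than the $c_i$ are plain.

\paragraph{The vector field.}
Apply Lemma~\ref{lem:real}.
In the middle of the connection from $1_i$ to $2_i$, add the term
\begin{equation}\label{eq:quad}
\psi(\bx_\parallel)\,(y_{iD}^2-x_{iD}^2)
\end{equation}
to $\dot w_{c_i}$, where $\psi\ge0$ is a bump function that is positive somewhere on the connection.
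This term is equivariant under $\rho_i$, $c_i$ and the relevant sign changes.
It affects Lemma~\ref{lem:est} only through the equation for $w_{c_i}$ on this connection.
The result is~$f$.

For $g$ near $f$, define
\[
\kappa(g)=\lambda_{\rm G}^g(x_{il}^-)-\lambda_{\rm G}^g(x_{il}^+)\qquad\text{for }a_{il}=\pm1,
\]
and define $\kappa'(g)$ in the same way for $a_{il}=\pm\alpha$.
Because the $\tau_b$ are closed at~G, these numbers do not depend on the pair chosen.
Both are $\Order(\varepsilon)$.
Adding $-x_{il}^-$ to $\dot x_{il}^-$ for all pairs of one kind is equivariant near~$\xi_{\rm G}$.
Cutting off and extending by~$\Gamma$ gives vector fields $h_1,h_2$ with
\begin{equation}\label{eq:unfold}
(\kappa,\kappa')(f+ah_1+bh_2)=(a,b).
\end{equation}
Hence every $\mathcal U_k$ is non-empty.
From now on we fix $g\in\mathcal U_k$, so that $\kappa>0$, and set $\alpha=\kappa'/\kappa$.

\subsection{One turn around the cycle}

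A \emph{turn} runs from one entrance into $U_{\rm G}$ to the next.
Let $t_n$ be the passage time at G in turn~$n$, and let $\Theta_n$ be the sum of all passage times in that turn.
If one of them is infinite we put $t_{n+1}=\infty$.

The register $z$ enters $U_{\rm G}$ with depth $\Order(1)$.
So the passage time at G$'$ is a constant multiple of~$t_n$, up to~$\Order(1)$, and the constant is $1+\Order(\varepsilon)$.
The rotor satisfies $\dot\zeta=J(\bx)\zeta$, with a real $2\times2$ matrix $J$ that is $\Order(\varepsilon)$-close in $C^1$ to the one for~$f$.
Its depth grows at rate at least $\delta-C\varepsilon$ in the boxes from G$'$ to~F, and falls at rate at most $1+C\varepsilon$ at~G.
Therefore
\begin{equation}\label{eq:floor}
t_{n+1}\ge\tfrac13\delta\,\Theta_n\ge\tfrac13\delta\,t_n.
\end{equation}

Let $\varphi_n$ be the argument of $\zeta$ on entering the box at~H$_0$, followed continuously from its value near zero on entering the box at~G$'$.
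At the equilibrium G$'$ we can make $J$ conformal by a linear change of coordinates close to the identity.
Then~\eqref{eq:integral} gives
\begin{equation}\label{eq:angle}
\varphi_n=\omega t_n+\Order(1),
\end{equation}
where $\omega=1+\Order(\varepsilon)$ depends only on~$g$.

Write $d_{il}=\log|x_{il}/y_{il}|$.
We call turn $n$ \emph{regular} if the following hold at its start:
\begin{itemize}
\item[(R1)] the closed switches satisfy $|\mu_s|+R_s\le w_s$, their flags and all registers have depth at most $\eta Mt_n$, and $v(z)=\Order(1)$;
\item[(R2)] for all $i$ and $l$,
\[
\Bigl|d_{il}-e_i-\kappa\sum_{l'<l}a_{il'}\,t_{n-l+l'}\Bigr|\le\frac{l\beta}{D+1}.
\]
\end{itemize}

\begin{lemma}\label{lem:regular}
Every turn preceded by $D+1$ complete turns is regular.
Also, suppose that a trajectory starts in $U_{\rm G}$ in turn~$0$, and satisfies (R1) with $M$ replaced by~$1$, and (R2) for some assigned numbers $t_{1-D},\dots,t_{-1}$.
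Then all its turns are regular.
\end{lemma}

\proof
A pair arrives at $7_i$ with $d_{iD}=e_i+\Order(\varepsilon)$.
It then occupies positions $1,\dots,D$ at the next $D$ visits to~G, after which it reaches~$1_i$.
No switch that moves it is thrown during this period, by Lemma~\ref{lem:est}(e).
At every step of the period other than~G, a closed switch exchanges its two registers, so they have the same eigenvalue for~$g$.
The same holds at G if $a_{il}=0$.
In all cases, therefore, $\lambda_{\rm G}^g(y_{il})-\lambda_{\rm G}^g(x_{il})=\kappa a_{il}$.
By Lemma~\ref{lem:est}(b), turn $n$ adds $\kappa a_{il}t_n+\Order(\varepsilon)$ to the logarithmic ratio.
For small $\varepsilon$ the error per turn is at most $\beta/(D+1)$, which gives~(R2).

The cones in (R1) come from Lemma~\ref{lem:est}(e).
Each variable in (R1) had depth $\Order(1)$ at some moment in the last $D$ turns, and has had rate at most $2\eta$ since.
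By~\eqref{eq:floor}, $\Theta_{n-l}\le(3/\delta)^lt_n$.
So its depth is at most
\[
3\eta(\Theta_{n-D}+\dots+\Theta_{n-1})\le\tfrac12\eta Mt_n.
\]
In the second situation, a variable not yet reset has in addition its initial depth, which is at most $\eta t_0\le\eta(3/\delta)^Dt_n$.
\QED

In a regular turn, the same argument shows that $d_{iD}$, on leaving the box at~$1_i$, is within $\beta$ of
\[
d_i^*=e_i+\kappa L_i(t_{n-D+1},\dots,t_n).
\]

\begin{lemma}\label{lem:compare}
In a regular turn, $c_i$ is thrown if $d_i^*\ge2\beta$ and is not thrown if $d_i^*\le-2\beta$.
In both cases the passage time at $2_i$ is at most $3v(x_{iD})+\Order(1)$, the depth being measured on leaving~$1_i$.
\end{lemma}

\proof
We drop the indices from $x_{iD},y_{iD},p_i,q_i,c_i,w_{c_i}$, and put $R=x^2+y^2$ and $Y=|w|+|\mu_c|$.
At a moment during the passage at~$1_i$, let $t'$ be the time spent in boxes since leaving~G.
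By (R1) and the choice of rates,
\[
v(x),v(y)\le\tfrac12\ell t_n+\tfrac32\eta t',\qquad v(p),v(q)\ge\tfrac34\ell t_n+\tfrac32\eta t'.
\]
Hence $R_c\le2R$ during this passage and along the following connection.
If $T$ is the passage time at~$1_i$, then $t_n+t'\le N_\eta T$ by~\eqref{eq:next}.
So $R\ge e^{-2N_\eta T}$ throughout the passage.

Lemma~\ref{lem:est}(c) gives $\dot Y\le-(\Lambda-1)Y+C\varepsilon R$ in the box, and we also have $\dot R\ge-R$.
At the exit, therefore,
\[
Y/R\le Ce^{(2N_\eta+2-\Lambda)T}+C\varepsilon=\Order(\varepsilon).
\]
The connection takes bounded time, and $|x/y|$ changes along it by a factor $1+\Order(\varepsilon)$.
By~\eqref{eq:quad} and variation of constants, on entering the box at $2_i$ we have
\[
w=c_0(y^2-x^2)+\Order(\varepsilon)R,\qquad\mu_c=\Order(\varepsilon)R,\qquad C^{-1}\le c_0\le C.
\]
Now $y^2-x^2=-R\tanh d_{iD}$, and $|d_{iD}|\ge\beta/2$.
For small $\varepsilon$, it follows that $w$ has the sign of $-d_i^*$, and that $|\mu_c|+R_c\le\theta|w|$ with $\theta$ independent of~$\varepsilon$.
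By Lemma~\ref{lem:est}(d), $w$ keeps its sign and grows at rate $1+\Order(\varepsilon)$ until the exit.
Since $v(w)\le2v(x)+\Order(1)$ at the entrance, the bound on the passage time follows.
\QED

\begin{lemma}\label{lem:turn}
Let turn $n$ be regular.
\begin{itemize}
\item[(a)] If $d_i^*\le-2\beta$ for every test in some clause, then $t_{n+1}\ge Mt_n/3$.
\item[(b)] Suppose that $|d_i^*|\ge2\beta$ for all~$i$, and that every clause contains a test with $d_i^*>0$.
Then all passage times in the turn are finite.
If in addition $\varphi_n\in\pi\mathbb Z$, then $t_{n+1}\le t_n/100$, and the next exit from $U_{\rm G}$ is through $\zeta_1=h\cos\varphi_n$.
\end{itemize}
\end{lemma}

\proof
(a) None of the $c_i$ in this clause is thrown.
The first $p_i$ gains depth at least $(1-C\varepsilon)t_n-C$ at~G, so the passage time at $3_i$ has a lower bound of the same form.
During that passage $p_{i+1}$ has rate~$1$, so the bound is handed on through the clause.
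The last of these passage times is at least~$t_n/2$.
During it the depth of the rotor grows at rate at least $M-C\varepsilon$, which gives~(a).

(b) We follow the steps of the turn in order, disregarding errors of size $C_1\eta t_n$, where $C_1$ depends only on~$\Phi$.
These absorb the terms $\Order(\varepsilon)t_n$ and~$\Order(1)$, because $\varepsilon$ and $T_*$ are chosen after~$\eta$.
The passage times at G and G$'$ are~$t_n$.
The depth of a paired register, or of the flag of a closed plain switch, is at most $\eta Mt_n$ plus $2\eta$ times the time elapsed in the turn.
So the passages in which these expand are negligible.
By Lemma~\ref{lem:compare}, so are the passages at the steps~$2_i$.

Just before $2_i$, the depth of $q_i$ is $\ell t_n$.
The depth of $p_i$ is $t_n$ if $i$ is first in its clause, and otherwise is $\ell t_n$ plus the passage time at~$3_{i-1}$.
The passage times at $3_i$ and $4_i$ are the depths of $p_i$ and $q_i$, exchanged if $c_i$ is thrown.
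Hence they are at most $(1+I\ell)t_n$.
In every clause some $c_i$ is thrown, and from that test onwards the passage times at the steps $3_i$ of the clause are at most~$I\ell t_n$.

There are $m$ steps, so the accumulated errors have the stated size.
We choose $\eta$ with $C_1\eta\le\ell$.
Then $\Theta_n\le3mt_n$, and each passage in which $\zeta_1$ has rate $M$ lasts at most~$2I\ell t_n$.

From the entrance at H$_0$ to the exit from~G, the matrix $J$ is within $\Order(\varepsilon)$ of a diagonal matrix in which $\zeta_1$ has rate at most~$M$ and $\zeta_2$ has rate $\Lambda>M+1$.
So both cones $|\zeta_2|\le\pm\zeta_1$ are forward invariant.
If $\varphi_n\in\pi\mathbb Z$, then $\zeta_1$ keeps its sign, and its depth changes at its own rate up to~$\Order(\varepsilon)$.
Thus
\[
t_{n+1}\le2\,(3m\delta+2MI^2\ell)\,t_n=t_n/100.
\]
\QED

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

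Put $K=2/\kappa$.
In both cases $t_*$ denotes a number that is large in terms of~$g$.

\paragraph{The machine halts.}
Let $k\in\Halt$.
By~\eqref{eq:next}, a trajectory starting close enough to $X(g)$ has its first $2D+2$ values of $t_n$ at least~$t_*$.
Discard the first $D+1$ turns, so that the remaining ones are regular.
As long as all windows of the sequence $(t_n)$ are $(K,1)$-admissible, Lemma~\ref{lem:code}(a) and~\eqref{eq:floor} bound all terms so far, and the next one, below by $(\delta/3)^{D+1}t_*/3$.
In particular the passage times stay above~$T_*$, and our estimates continue to apply.
If this goes on for ever, then $t_n\to\infty$.

Otherwise, suppose that the window ending at $n$ is not admissible.
In some clause, all lenient tests have $L_i<-2/\kappa$ and all strict tests have $L_i<1$.
So $d_i^*\le-1+\kappa\le-2\beta$ throughout that clause.
By Lemma~\ref{lem:turn}(a) and~\eqref{eq:floor},
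\[
t_{n+1}\ge2D(3/\delta)^Dt_n\ge2(t_{n-D+2}+\dots+t_n).
\]
The next window therefore fails the clause~\eqref{eq:sum}.
By induction all later windows fail, and $t_n$ grows geometrically.

In either case the passage times tend to infinity, or one of them is infinite, and they are bounded below by a fixed multiple of~$t_*$.
Since $t_*$ can be arbitrarily large, $X(g)$ is asymptotically stable.

\paragraph{The machine does not halt.}
Let $k\notin\Halt$.
By~\eqref{eq:angle} there is a constant $W$, independent of $g$ and~$\varepsilon$, such that a change of $W$ in $t_n$ changes $\varphi_n$ by at least~$2\pi$.
We may assume that $\varepsilon$ is so small that $\kappa DW\le\beta$.
Fix~$t_*$, and take a sequence $\hat t_{1-D},\dots,\hat t_{n_1}$ from Lemma~\ref{lem:code}(b).

We first move the sequence away from ties.
Choose $\tilde t_n\in[\hat t_n,\hat t_n+1/(4D\kappa)]$, in order of increasing~$n$, so that $|e_i+\kappa L_i|\ge3\beta$ for every test and every window.
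This is possible for the following reason.
For each test, at most one window places its last non-zero coefficient at the index~$n$.
That coefficient is~$\pm1$, so the test excludes an interval of length $6\beta/\kappa$, and $6\beta I<1/(4D)$.

Suppose that $t_n\in[\tilde t_n,\tilde t_n+W]$ throughout a window.
Then $|d_i^*|\ge2\beta$ for all~$i$.
A test that witnesses the $(1,K)$-admissibility of $\hat t$ has $d_i^*\ge1-\kappa-\frac14-\beta>0$.
So the hypotheses on the $d_i^*$ in Lemma~\ref{lem:turn}(b) hold.

Assign $t_n=\tilde t_n$ for $n<0$, and form a segment of initial conditions in $U_{\rm G}$ by displacing $\xi_{\rm G}(g)$ as follows.
Give $z$ and the flags of the closed switches a small fixed positive value.
Give $p_i$, $q_i$ and the larger member of each pair a smaller fixed positive value, so that the cone conditions hold.
Choose the other member of each pair so that the left-hand side of (R2) vanishes for $n=0$.
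Finally, let $\zeta$ range over the real interval $(0,h/2]$.
The time $t_0$ until exit is continuous on the segment, is $\Order(1)$ at one end, and tends to infinity at the other.
So some compact subinterval $\mathcal I_0$ is mapped by $t_0$ onto $[\tilde t_0,\tilde t_0+W]$.
On~$\mathcal I_0$ the initial depths in (R1) are at most $\Order(1)+64\kappa Dt_0\le\eta t_0$.
By Lemma~\ref{lem:regular}, the turns of these trajectories are regular.

Suppose that $n<n_1$ and that we have found compact intervals $\mathcal I_0\supset\dots\supset\mathcal I_n$, where each $t_l$ maps $\mathcal I_l$ continuously onto $[\tilde t_l,\tilde t_l+W]$.
By Lemma~\ref{lem:turn}(b), all passages in turn $n$ are finite on~$\mathcal I_n$.
Exits are transversal, so $\varphi_n$ and the next point of entry into $U_{\rm G}$ are continuous on~$\mathcal I_n$.
By the choice of~$W$, there are two points of $\mathcal I_n$ at which $\varphi_n$ equals $0$ and~$\pi$ modulo~$2\pi$.
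Their trajectories next leave $U_{\rm G}$ through opposite faces, with
\[
t_{n+1}\le t_n/100<\tilde t_{n+1}.
\]
The exit face is locally constant where $t_{n+1}$ is finite.
Moving from one point towards the other, we must therefore meet a first point with $t_{n+1}=\infty$.
Up to that point $t_{n+1}$ is continuous and tends to infinity.
This provides the next interval~$\mathcal I_{n+1}$.

A point of $\mathcal I_{n_1}$ gives a trajectory with $t_0\ge\hat t_0$ and $t_{n_1}\le4t_*+1/\kappa+W$.
The first bound can be made arbitrarily large, while the second is fixed.
Hence $X(g)$ is unstable.
\QED

\subsection{Polynomial vector fields}

\begin{theorem}\label{th:poly}
There are a finite group of signed permutation matrices and equivariant polynomial vector fields $f_0,f_1,f_2$ with rational coefficients such that $f_0+af_1+bf_2$ has a robust cycle satisfying (A1) and~(A2), depending continuously on $(a,b)\in[-1,1]^2$, with the following property.
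From $k$ one can compute a non-empty open square $Q_k\subset[-1,1]^2$ with rational corners, on all of which the cycle is asymptotically stable if the $k$th Turing machine halts, and on all of which it is unstable otherwise.

In particular, no algorithm both answers the stability question on a dense set of rational pairs $(a,b)$ and never gives a wrong answer.
\end{theorem}

\proof
Apply Theorem~\ref{th:main} to the halting set, and take $h_1,h_2$ from~\eqref{eq:unfold}.
Fix a small $a_0>0$.
Approximate $f$, $a_0h_1$ and $a_0h_2$ in $C^2$ by polynomial fields with rational coefficients, and average over $\Gamma$ to obtain $f_0,f_1,f_2$.
We can arrange that the whole family lies within $\varepsilon$ of~$f$, and that the continuous map $(a,b)\mapsto(\kappa,\kappa')/a_0$ is within $\frac12$ of the identity in the maximum norm.
By Brouwer's theorem, its image contains $[-\frac12,\frac12]^2$.
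Hence the parameters that give a field in $\mathcal U_k$ form a non-empty relatively open set, which contains a rational square.

The equilibrium $\xi_{\rm G}$ is the unique zero in a fixed rational ball, and $\kappa,\kappa'$ are differences of diagonal entries of the Jacobian matrix there.
So the statement that a given rational square is mapped into $\mathcal U_k$ is a first-order sentence about the real numbers, with rational coefficients.
Such sentences are decidable~\cite{Tarski}, and we find $Q_k$ by trying all rational squares in turn.

If an algorithm as in the last statement existed, we could run it in parallel on all rational points of~$Q_k$.
The first answer would decide whether the $k$th machine halts.
\QED

\section{Discussion}\label{sec:discussion}

A generic stability criterion for robust heteroclinic cycles must restrict the class of cycles by more than finiteness of the group and one-dimensionality of the unstable manifolds.
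Theorem~\ref{th:twist} excludes criteria that use only local data, and Theorem~\ref{th:poly} excludes all effective criteria, including those that use the global maps.
The familiar picture of a stability region bounded by finitely many resonance surfaces also fails.
Taking $\Halt$ to be the even numbers gives infinitely many alternating stable and unstable sectors in the plane of $\kappa$ and~$\kappa'$.

Our results have the following limits.
\begin{itemize}
\item Both constructions are in pluridimensions and use non-abelian isotropy.
They say nothing about population models whose only structure is the invariance of the coordinate hyperplanes, such as the four examples in~\cite{CR}.
\item The dimension in Theorem~\ref{th:poly} is fixed but very large, and we have made no attempt to reduce it.
Nor do we claim that eight is the least dimension in Theorem~\ref{th:twist}.
\item Theorem~\ref{th:main} uses a complex pair of eigenvalues at one group orbit of equilibria.
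We do not know whether it remains true when all eigenvalues are real.
\item In the unstable case of Theorem~\ref{th:main}, the escaping trajectories that we construct start in very thin sets.
We make no claim about weaker, measure-theoretic notions of attraction.
\end{itemize}

It remains to find which sequences of isotropy subgroups do admit a criterion in terms of eigenvalues.
Our examples point to the feature to examine: whether a symmetry that exchanges the two branches of an unstable manifold can also exchange directions that later play different roles in the cycle.

\end{document}
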